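\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm{K}}}
\newcommand{\fmax}{f_{\max}}
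\newcommand{\toD}{\overset{\mathcal D}{\longrightarrow}}
\newcommand{\toL}{\overset{L^1}{\longrightarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of the limit theorems for components of dense random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform points in a connected compact region of $\R^d$, $d\ge2$, with $C^2$ boundary, or in the unit square, and join those at distance at most $r_n$, where $nr_n^d\to\infty$. Penrose and Yang proved a law of large numbers, variance asymptotics, a central limit theorem and a Poisson limit theorem for the number of components of this graph, and for the number of vertices outside its largest component. We give a short, self-contained proof of these results, including the error bounds and the extension to non-uniform densities. Both quantities are compared with the number of isolated vertices by means of one first moment estimate, on the sum of the cubed orders of the non-singleton components of small diameter. The proof also gives the variance asymptotics and central limit theorem for a sample of fixed size when $d=2$, a case excluded from the original theorem.
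\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

For finite $\X\subset\R^d$ and $r>0$, the \emph{geometric graph} $G(\X,r)$ joins two points of $\X$ whenever their Euclidean distance is at most $r$. Let $K(G)$ be the number of components of a graph $G$, and let $R(G)$ be the number of vertices left after deleting one component of largest order. Both are zero if $G$ has no vertices.

We take $\X$ to be a sample $\X_n$ of $n$ independent points from a compact set $A\subset\R^d$ (\emph{binomial input}), or a sample $\Po_n$ whose size is Poisson with mean $n$ (\emph{Poisson input}). Given radii $r_n>0$, write $K_n,R_n$ for the values of $K,R$ at $G(\X_n,r_n)$, and $K'_n,R'_n$ for their values at $G(\Po_n,r_n)$. The set $A$ is either the unit square or a connected region with $C^2$ boundary; see Assumption~\ref{a:A}.

Write $\lambda$ for Lebesgue measure, $\theta_d$ for the volume of the unit ball of $\R^d$, and $|\partial A|$ for the surface measure of $\partial A$. In the \emph{uniform case}, where the points are uniformly distributed on $A$, the results are expressed through
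\begin{align}
\gamma_n&:=n\theta_dr_n^d/\lambda(A)-(2-2/d)\big(\log n-\one\{d\ge3\}\log\log n\big),\label{e:gamma}\\
\mu_n&:=ne^{-n\theta_dr_n^d/\lambda(A)}+\one\{d\ge3\}\,\theta_{d-1}^{-1}|\partial A|\,r_n^{1-d}e^{-n\theta_dr_n^d/(2\lambda(A))},\label{e:mu}\\
c_{d,A}&:=\theta_{d-1}^{-1}|\partial A|\Big(\frac{\theta_d}{(2-2/d)\lambda(A)}\Big)^{1-1/d}.\nonumber
\end{align}
We use $Z_t$ for a Poisson variable of mean $t$ and $N(0,1)$ for a standard normal variable.

\begin{theorem}[Limit theorems in the uniform case]
\label{t:main}
Consider the uniform case, with $d\ge2$, and let $\xi_n$ be any one of $K_n-1$, $R_n$, $K'_n-1$, $R'_n$.

(a) If $nr_n^d\to\infty$ and $\gamma_n\to-\infty$, then $\mu_n\to\infty$ and
\[
\frac{\xi_n}{\mu_n}\toL1,\qquad \frac{\Var[\xi_n]}{\mu_n}\to1,\qquad \frac{\xi_n-\E[\xi_n]}{\sqrt{\mu_n}}\toD N(0,1).
\]

(b) If $\gamma_n\to\gamma\in\R$, then $\xi_n\toD Z_t$, where $t=e^{-\gamma}$ for $d=2$ and $t=c_{d,A}e^{-\gamma/2}$ for $d\ge3$.
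\end{theorem}

This is the main theorem of Penrose and Yang \cite[Theorem 1.1]{PY}, except that for binomial input they require $d\ge3$ in the last two assertions of (a). Our purpose is to give a much shorter proof, in which that restriction does not arise.

Before \cite{PY}, Ganesan \cite{Gan} had shown for the square that $K_n$ and $R_n$ are at most $ne^{-cnr_n^2}$ with high probability, for some $c>0$. The proof in \cite{PY} builds on its authors' work on the connectivity threshold \cite{PYconn} and on components of fixed order \cite{PYk}; for large deviations of the latter, see Hirsch and Owada \cite{HO}. We know of no other proof of Theorem~\ref{t:main}(a).

We keep the guiding idea of \cite{PY}, that $\xi_n$ is essentially the number of isolated vertices. Most of the length of \cite{PY} comes from showing that the remaining components have negligible mean and variance. They are divided into several ranges of diameter, and means and variances are estimated range by range, often with different arguments for $K$ and $R$ or for the two inputs. Here all these estimates are deduced from a bound on a single expectation, for Poisson input. Section~\ref{ss:overview} describes the argument and the origin of its ingredients. We use no result from \cite{PY,PYconn,PYk}, nor any theorem of continuum percolation.

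\section{Statement of results}
\label{s:results}

The following hypotheses, which are those of \cite{PY}, are in force throughout.

\begin{assumption}
\label{a:A}
The set $A\subset\R^d$ is nonempty, compact, connected and equal to the closure of its interior. Either $d\ge2$ and $\partial A$ is locally the graph of a $C^2$ function in suitable orthonormal coordinates, or $d=2$ and $A=[0,1]^2$. The probability measure $\nu$ on $A$ has a density $f$ that is continuous and strictly positive on $A$.
\end{assumption}

Put $\fmax:=\max_Af$. Let $X_1,X_2,\ldots$ be independent with law $\nu$, and independent of $Z_n$. We couple the two inputs by setting $\X_m:=\{X_1,\ldots,X_m\}$ and $\Po_n:=\X_{Z_n}$, so that $\Po_n$ is a Poisson process of intensity $n\nu$. In statements about $\Po_n$ alone, $n$ need not be an integer. The closed ball of radius $s$ about $x$ is $B_s(x)$, the origin is $o$, and $\dk$ and $\dtv$ are the Kolmogorov and total variation distances.

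\subsection{Results for general $f$}

Set
\[
\Lambda_n:=nr_n^d,\qquad \eps_n:=\Lambda_n^{1-d},\qquad I_n:=n\int_Ae^{-n\nu(B_{r_n}(x))}\,\nu(dx).
\]

\begin{theorem}[Limit theorems with error bounds]
\label{t:general}
Let $\xi_n$ be any one of $K_n-1$, $R_n$, $K'_n-1$, $R'_n$.

(a) If $\Lambda_n\to\infty$ and $I_n\to\infty$, then
\begin{gather}
\E[\xi_n]=I_n(1+O(\eps_n)),\qquad \E\big[|\xi_n/I_n-1|\big]=O(\eps_n+I_n^{-1/2}),\label{e:mean}\\
\Var[\xi_n]=I_n(1+O(\eps_n^{1/2})),\label{e:var}\\
\dk\big(I_n^{-1/2}(\xi_n-\E[\xi_n]),N(0,1)\big)=O(\eps_n^{1/3}+I_n^{-1/2}).\label{e:clt}
\end{gather}

(b) If $I_n$ is bounded away from $0$ and $\infty$, then $\dtv(\xi_n,Z_{I_n})=O((\log n)^{1-d})$.
\end{theorem}

This contains \cite[Theorems 2.2, 2.5 and 2.6]{PY}. For binomial input, \eqref{e:var} and \eqref{e:clt} are proved there for $d\ge3$, with $\Lambda_n^{2-d}$ in place of $\eps_n$.

\subsection{Results for the uniform case}

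To pass from Theorem~\ref{t:general} to Theorem~\ref{t:main} we only need to evaluate $I_n$.

\begin{proposition}[Asymptotics of $I_n$]
\label{p:In}
In the uniform case, suppose $\Lambda_n\to\infty$ and $\limsup\gamma_n<\infty$. Then $I_n=\mu_n(1+O(\eta_n))$, where $\eta_n:=\Lambda_n^{-1/2}$ if $d=2$ and $\eta_n:=\Lambda_n^{-2}$ if $d\ge3$. Moreover $\mu_n\to\infty$ if $\gamma_n\to-\infty$, while if $\gamma_n\to\gamma\in\R$ then $\mu_n$ tends to the number $t$ of Theorem~\ref{t:main}(b).
\end{proposition}

\begin{remark}
Under these hypotheses, replacing $I_n$ by $\mu_n$ in Theorem~\ref{t:general} adds $O(\eta_n)$ to each error term. Indeed $\dtv(Z_s,Z_t)\le|s-t|$, and $\dk(aN(0,1),N(0,1))=O(|a-1|)$ as $a\to1$. This gives the rates in \cite[Theorems 2.8 and 2.9]{PY} as well.
\end{remark}

\subsection{Overview of proofs}
\label{ss:overview}

Let $S(\X)$ be the number of singletons (isolated vertices) of $G(\X,r_n)$, and put $S_n:=S(\X_n)$ and $S'_n:=S(\Po_n)$. A standard Stein--Chen calculation shows that $S'_n$ is nearly Poisson with mean $I_n$. Theorem~\ref{t:general} then follows from the next result.

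\begin{proposition}[Comparison with the singleton count]
\label{p:key}
Suppose $\Lambda_n\to\infty$ and $\liminf I_n>0$. For each of the four choices of $\xi_n$,
\[
\E[|\xi_n-S'_n|]+\Var[\xi_n-S'_n]=O(\eps_nI_n).
\]
\end{proposition}

We identify a component with its vertex set $\cC$, and write $\#\cC$ for its order and $\diam\cC$ for its Euclidean diameter. For a small constant $\delta$ not depending on $n$, call $\cC$ \emph{minor} if $0<\diam\cC\le\delta$, and \emph{major} if $\diam\cC>\delta$. Let $\cM(\X)$ be the set of minor components of $G(\X,r_n)$, and let
\[
M(\X):=\sum_{\cC\in\cM(\X)}(\#\cC)^3 .
\]
The proof of Proposition~\ref{p:key} has four steps.

\begin{enumerate}
\item We show that $\E[M(\Po_n)]=O(\eps_nI_n)$. If $x,y$ realise the diameter of a component, then it lies in the lens $B_{\|x-y\|}(x)\cap B_{\|x-y\|}(y)$, and the rest of $B_{r_n}(x)\cup B_{r_n}(y)$ is empty. One integral over $(x,y)$ covers all diameters up to any fixed multiple of $r_n$, boundary effects included. A Peierls argument covers larger diameters.

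\item The same Peierls argument shows that two major components are very unlikely. When there is at most one, the error made by counting only singletons and minor components is controlled by $M$. Thus we never have to prove that a giant component exists.

\item We apply the Efron--Stein inequality to cubes of side $r_n$, rather than to individual points as in \cite{PY}. Only boundedly many components come near a cube, so the variance due to minor components is $O(\E[M(\Po_n)])$.

\item On a set of $\nu$-measure at most $3/4$, the law of $\X_n$ has bounded density with respect to that of $\Po_n$. Cutting $A$ in two therefore transfers steps 1 and 3 to binomial input, at the cost of a constant factor. Finally, $S_n$ is close to $S'_n$ in $L^2$.
\end{enumerate}

Several ingredients have precedents. The lens of a diametral pair is used by Falgas-Ravry and Sarkar \cite{FS} in bootstrap percolation. Bounding the empty area around a component by two half-discs and additional strips is done by D\'iaz, Mitsche and P\'erez-Gim\'enez \cite{DMP} on the two-dimensional torus. The rescaling that produces the factor $\eps_n$ appears in \cite{PYk,PY}. Counting chains of empty cells between large components is a method of Penrose \cite{Pen99,Pen03}, and Lemma~\ref{l:cont} takes the place of the topological lemma of \cite{Pen99} quoted in \cite{PY}. Bounds on the ratio of binomial to Poisson probabilities are classical; see \cite{DSW}. Lemma~\ref{l:SPo} uses the coupling of \cite{Pen18,PY}. The evaluation of $I_n$ and the final smoothing step follow the method of \cite{PY}.

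Section~\ref{s:prelim} collects the tools, and Section~\ref{s:single} treats singletons. Steps 1 and 2 are in Section~\ref{s:first}. Steps 3 and 4, and the proofs of the theorems, are in Section~\ref{s:var}.

\section{Preliminaries}
\label{s:prelim}

From now on we write $r=r_n$ and $\Lambda=\Lambda_n$. Except in Section~\ref{ss:In} and in the final deduction of the theorems, we assume
\begin{equation}
\label{e:stand}
\Lambda\to\infty,\qquad \liminf I_n>0.
\end{equation}
The letters $c,C$ denote positive finite constants that may change from line to line. They do not depend on $n$ or on the points and indices under consideration. Statements involving $n$ are asserted for all large $n$.

\subsection{Geometrical tools}
\label{ss:geom}

By Assumption~\ref{a:A} and compactness, the following holds for all small enough $s_0>0$. For each $z\in\partial A$ there are orthonormal coordinates $(u,h)\in\R^{d-1}\times\R$ with origin $z$, and a $1$-Lipschitz function $\phi:\R^{d-1}\to\R$, such that
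\begin{equation}
\label{e:graph}
A\cap B_{3s_0}(z)=\{h\ge\phi(u)\}\cap B_{3s_0}(z).
\end{equation}
Near a corner of the square, take the $h$-axis parallel to the diagonal. In the $C^2$ case take it along the inward normal; then also $|\phi(u)|\le C\|u\|^2$.

\begin{lemma}[Local geometry]
\label{l:geom}
There is $s_0>0$ such that the following hold for all $x\in A$ and $s\in(0,s_0]$.

(i) There are a closed half-space $H$ and a bijection $\Phi$ of $\R^d$, with $\Phi$ and $\Phi^{-1}$ both $2$-Lipschitz, such that $\Phi(o)=x$ and $A\cap B_{s_0}(x)=\Phi(H)\cap B_{s_0}(x)$. In particular $\nu(B_s(x))\ge cs^d$, and $A$ is path-connected.

(ii) Unless $A$ is the square and $x$ is within $2s$ of a corner, there is a closed half-space $H\supset A\cap B_s(x)$ with $\lambda((H\setminus A)\cap B_s(x))\le Cs^{d+1}$.

(iii) Every $y\in A\cap B_s(x)$ is joined to $x$ by a path in $A$ that stays within $s/6$ of the segment $[x,y]$.
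\end{lemma}

\begin{proof}
Each part is trivial if the ball in question misses $\partial A$. Otherwise use \eqref{e:graph} at a boundary point $z$ in that ball. For (i), compose a translation with the shear $(u,h)\mapsto(u,h+\phi(u))$. Parts (ii) and (iii) are clear for the square. In the $C^2$ case we have $|\phi(u)|\le Cs^2$ for all $(u,h)\in B_s(x)$, so $H=\{h\ge-Cs^2\}$ satisfies (ii). For (iii), move each point $(u,h)$ of $[x,y]$ to $(u,\max(h,\phi(u)))$. As $[x,y]\subset H$, the displacement is at most $2Cs^2$, which is at most $s/6$ if $s_0$ is small.
\end{proof}

By (i), $I_n\le n\exp(-cn\min(r,s_0)^d)$. Hence \eqref{e:stand} gives
\begin{equation}
\label{e:basic}
\Lambda=O(\log n),\qquad ne^{-\theta_d\fmax\Lambda}\le I_n\le ne^{-c\Lambda},
\end{equation}
where the lower bound on $I_n$ needs no assumption on $r$. In particular $nr^{d+1}\to0$. Also, for fixed $a>0$, both $n^{-a}$ and $\Lambda^ae^{-c\Lambda}$ are $O(\eps_n)$, and hence $O(\eps_nI_n)$.

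For distinct $x,y\in A$, define the \emph{lens} $L_{x,y}$ and the set $V_{x,y}$ by
\[
L_{x,y}:=B_{\|x-y\|}(x)\cap B_{\|x-y\|}(y),\qquad V_{x,y}:=(B_r(x)\cup B_r(y))\setminus L_{x,y}.
\]

\begin{lemma}[Lens estimate]
\label{l:lens}
For each fixed $\rho\ge1$,
\[
n^2\int_A\int_{B_{\rho r}(x)}(1+n\|x-y\|^d)^3e^{-n\nu(V_{x,y})}\,\nu(dy)\,\nu(dx)=O(\eps_nI_n).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\rho$. Let $x,y\in A$ with $\ell:=\|y-x\|\in(0,\rho r]$. Put $V:=V_{x,y}$, $u:=(y-x)/\ell$ and $B^\pm:=\{w\in B_r(o):\pm w\cdot u>0\}$. The lens lies in the slab $\{w:0\le(w-x)\cdot u\le\ell\}$. The half-balls $x+B^-$ and $y+B^+$ lie on opposite sides of this slab, so they are disjoint subsets of $V$.

Suppose first that $A$ is the square and that $x,y$ are both within $4\rho r$ of a corner, say $o$. Exchanging $x$ and $y$ if necessary, assume $u\cdot(1,1)\ge0$. Then $y+B^+$ contains at least half of the area of the quarter-disc $B_r(y)\cap(y+[0,\infty)^2)\subset A$, so $n\nu(V)\ge c\Lambda$. Such pairs contribute $O(\Lambda^5e^{-c\Lambda})=O(\eps_nI_n)$.

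For any other pair, Lemma~\ref{l:geom}(ii) applies at $x$ or at $y$ with $s=2\rho r$. It gives a half-space $H$ that contains $x$ and $y$, and agrees with $A$ on $B_r(x)\cup B_r(y)$ up to a set of volume $Cr^{d+1}$. Let $\hat n$ be the inward normal of $H$. Exchanging $x$ and $y$ if necessary, assume $u\cdot\hat n\ge0$. Then $H+\ell u\subset H$, so
\begin{equation}
\label{e:halves}
\lambda((x+B^-)\cap H)+\lambda((y+B^+)\cap H)\ge\lambda(B_r(x)\cap H).
\end{equation}
We find further volume inside the slab. Let $E$ be the set of points $x+tu+w$ with
\[
0\le t\le\frac{\ell}{9\rho^2},\qquad w\perp u,\qquad \frac r2\le\|w\|\le\frac{3r}4,\qquad w\cdot\hat n\ge0 .
\]
Then $\lambda(E)\ge cr^{d-1}\ell$, and $E$ is contained in the slab, in $H$, and (since $t\le r/9$) in $B_r(x)$. It misses the lens, because $\ell t\le r^2/9$ and therefore
\[
\|x+tu+w-y\|^2\ge\ell^2-2\ell t+r^2/4>\ell^2 .
\]
Thus $E\subset V\cap H$, and with \eqref{e:halves} this yields
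\[
\lambda(V\cap A)-\lambda(B_r(x)\cap A)\ge cr^{d-1}\ell-Cr^{d+1}.
\]
The symmetric difference of $V$ and $B_r(x)$ lies in $(B_r(y)\setminus B_r(x))\cup L_{x,y}$, so it has volume at most $Cr^{d-1}\ell$. On its intersection with $A$ we have $f=f(x)+o(1)$ uniformly, by uniform continuity. Hence, with new constants,
\[
\nu(V)-\nu(B_r(x))\ge cr^{d-1}\ell-Cr^{d+1}.
\]
Recall that $nr^{d+1}\to0$. Allowing a factor $2$ for the exchange of $x$ and $y$, these pairs contribute at most
\[
CI_n\,n\int_{\R^d}(1+n\|w\|^d)^3e^{-cnr^{d-1}\|w\|}\,dw
=CI_n\,\eps_n\int_{\R^d}(1+\eps_n\|v\|^d)^3e^{-c\|v\|}\,dv,
\]
where we substituted $v=nr^{d-1}w$. The last integral is bounded.
\end{proof}

\subsection{Probabilistic tools}

Besides elementary estimates for the Poisson distribution and the Berry--Esseen bound $\dk(t^{-1/2}(Z_t-t),N(0,1))=O(t^{-1/2})$, we use three textbook results.

\emph{The Mecke formula} \cite[Chapter 4]{LP}. For $j\in\N$ and measurable $F\ge0$,
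\[
\E\Big[\sum F(x_1,\ldots,x_j,\Po_n\setminus\{x_1,\ldots,x_j\})\Big]=n^j\int_{A^j}\E[F(x_1,\ldots,x_j,\Po_n)]\,d\nu^j,
\]
where the sum is over ordered $j$-tuples of distinct points of $\Po_n$.

\emph{The Efron--Stein inequality} \cite[Theorem 3.1]{BLM}. Let $W$ be a square-integrable function of finitely many independent random elements. Let $W^{(i)}$ be its value when the $i$th element is replaced by an independent copy. Then $\Var[W]\le\frac12\sum_i\E[(W-W^{(i)})^2]$.

\emph{The Stein--Chen equation} \cite[Lemma 1.1.1]{BHJ}. For $t>0$ and $D\subset\{0,1,\ldots\}$ there is a bounded function $\psi$ on $\{0,1,\ldots\}$ such that
\begin{equation}
\label{e:stein}
t\psi(k+1)-k\psi(k)=\one_D(k)-\PP[Z_t\in D]\quad(k\ge0),\qquad \sup_{k\ge1}|\psi(k+1)-\psi(k)|\le\frac1t .
\end{equation}

We also need the following comparison of the two inputs.

\begin{lemma}[Bounded density]
\label{l:dens}
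If $D\subset A$ is Borel with $\nu(D)\le3/4$, and $F\ge0$ is measurable, then $\E[F(\X_n\cap D)]\le C\,\E[F(\Po_n\cap D)]$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The left side equals $\E[F(\Po_n\cap D)\one\{Z_n=n\}]/\PP[Z_n=n]$. The number of points of $\Po_n$ outside $D$ is independent of $\Po_n\cap D$, and is Poisson with mean at least $n/4$. By Stirling's formula, $\PP[Z_n=n\mid\Po_n\cap D]\le Cn^{-1/2}$ and $\PP[Z_n=n]\ge cn^{-1/2}$.
\end{proof}

We now fix the constant $\delta$ in the definition of minor and major components. Choose a hyperplane $\Pi$ that splits $A$ into two parts of $\nu$-measure $1/2$. Take $\delta>0$ so small that
\begin{equation}
\label{e:delta}
\delta\le s_0,\qquad 6\delta\le\diam A,\qquad \nu(\{x:\dist(x,\Pi)\le2\delta\})\le1/4 .
\end{equation}

\subsection{Percolation type estimates}
\label{ss:perc}

Our only topological input is the following planar fact.
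\begin{quote}
$(*)$ If $F:[0,1]^2\to\R$ is continuous, nonpositive on the bottom side and nonnegative on the top side, then $\{F=0\}$ has a connected subset meeting both the left and right sides.
\end{quote}
Browder's theorem \cite{Bro} (see also \cite{SS}) says that for continuous $T:[0,1]^2\to[0,1]$, the set $\{(a,b):T(a,b)=b\}$ has a connected subset meeting the left and right sides. To obtain $(*)$, let $T(a,b)$ be the point of $[0,1]$ nearest to $b-F(a,b)$.

\begin{lemma}[A continuum alongside a component]
\label{l:cont}
Let $\X\subset A$ be finite, and let $\cC$ be a component of $G(\X,r)$ with $s:=\min(\diam\cC,\delta)\ge20r$. Suppose that $\cC$ is minor, or that some other component is major. Then there is a connected set $\Gamma\subset A$, containing two points at distance at least $s/20$, such that $\dist(w,\cC)=2r/3$ for all $w\in\Gamma$.
\end{lemma}

\begin{proof}
Put $\chi(w):=\dist(w,\cC)-2r/3$. Using Lemma~\ref{l:geom}(iii), draw each edge of the graph as a path in $A$ within $r/6$ of the corresponding segment. Along edges of $\cC$ we have $\chi\le r/2+r/6-2r/3=0$. A segment of length at most $r$ whose ends are more than $r$ from $\cC$ stays more than $\sqrt3r/2$ from $\cC$. As $\sqrt3/2-1/6>2/3$, we have $\chi>0$ along edges of other components.

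There is a path in $A\cap\{\chi>0\}$ of diameter at least $\delta$. If another component is major, follow its edges. If $\cC$ is minor, start from a point of $A$ at distance at least $3\delta$ from some vertex of $\cC$, and follow a path in $A$ until it is first at distance $\delta$ from its start. In either case, continue the path in $A$ towards $\cC$ until it first reaches a point $z$ with $\chi(z)=0$.

Reversing it, we have a path in $A\cap\{\chi\ge0\}$ that starts at $z$ and reaches distance at least $s/2$ from $z$. The edges of $\cC$ give a path in $A\cap\{\chi\le0\}$ that starts at a vertex at distance $2r/3$ from $z$, and also reaches distance at least $s/2$ from $z$.

Take $H$ and $\Phi$ from Lemma~\ref{l:geom}(i) at $z$. Apply $\Phi^{-1}$ to these two paths, and stop each when it first meets the sphere $\partial B_{s/5}(o)$. Call the results $\beta_+$ and $\beta_-$ respectively. They start in $B_{4r/3}(o)$. They lie in the convex set $D:=H\cap B_{s/5}(o)$, since $\Phi(B_{s/5}(o))\subset B_{s_0}(z)$. Join their starting points by a segment. Join their end points by an arc in the spherical cap $H\cap\partial B_{s/5}(o)$, which is path-connected since $d\ge2$.

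As $D$ is convex, there is a continuous map $\Psi:[0,1]^2\to D$ that traces $\beta_-$ on the bottom side, $\beta_+$ on the top, the segment on the left and the arc on the right. Apply $(*)$ to $\chi\circ\Phi\circ\Psi$, and let $\Gamma$ be the image under $\Phi\circ\Psi$ of the connected set obtained. Then $\Gamma\subset A\cap\{\chi=0\}$, and $\Gamma$ contains two points at distance at least $\frac12(s/5-4r/3)\ge s/20$.
\end{proof}

Fix a maximal subset of $A$ whose points are more than $r/10$ apart, and call its elements \emph{sites}. There are $O(r^{-d})$ sites, and each point of $A$ is within $r/10$ of one. Call two sites \emph{adjacent} if they are at most $r/5$ apart; each site is adjacent to at most $C$ others. Given $\X$, call a site $v$ \emph{vacant} if $B_{r/20}(v)$ contains no point of $\X$. Let $\mathscr G_{v,k}$ be the event that some path of $k$ distinct, successively adjacent, vacant sites starts at $v$.

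\begin{lemma}[Peierls estimate]
\label{l:peierls}
Let $\X$ be $\X_n$ or $\Po_n$.

(i) There is a constant $c_1>0$ such that $\PP[\mathscr G_{v,k}]\le e^{-c_1k\Lambda}$ for all sites $v$ and all $k\in\N$.

(ii) If $\cC$ and $s$ are as in Lemma~\ref{l:cont} and $s\ge4kr$, then $\mathscr G_{v,k}$ occurs for some site $v$ within distance $r$ of $\cC$.

(iii) The probability that $G(\X,r)$ has two or more major components is $O(n^{-6})$.
\end{lemma}

\begin{proof}
(i) There are at most $C^k$ possible paths. The balls of radius $r/20$ about the sites are disjoint, so by Lemma~\ref{l:geom}(i) a given path is vacant with probability at most $e^{-ck\Lambda}$, for either input. Now use $\Lambda\to\infty$.

(ii) Each point of $\Gamma$ is at distance $2r/3$ from $\cC$, and hence more than $r/3$ from all of $\X$. So the sites within $r/10$ of $\Gamma$ are vacant, and are within $r$ of $\cC$. Their closed balls of radius $r/10$ cover the connected set $\Gamma$, so these sites form a connected set under adjacency. Take a self-avoiding path of such sites whose ends are within $r/10$ of the two points in Lemma~\ref{l:cont}. If it has $j$ sites then $jr/5\ge s/20$, so $j\ge k$.

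(iii) By (i) and (ii) with $k=\lfloor\delta/(4r)\rfloor$, the probability is at most $Cr^{-d}e^{-c\Lambda/r}$. This is $O(n^{-6})$ by \eqref{e:basic}.
\end{proof}

\section{The number of isolated vertices}
\label{s:single}

\subsection{Poisson input}

\begin{lemma}[Moments and Poisson approximation for $S'_n$]
\label{l:SPo}
We have $\E[S'_n]=I_n$, $\Var[S'_n]=I_n(1+O(\eps_n))$ and $\dtv(S'_n,Z_{I_n})=O(\eps_n)$.
\end{lemma}

\begin{proof}
Put $p(x):=e^{-n\nu(B_r(x))}$ and $S^x:=S(\Po_n\setminus B_r(x))$. Let $\psi$ satisfy $|\psi(k+1)-\psi(k)|\le a$ for all $k\ge1$. The Mecke formula and the independence of $\Po_n$ on disjoint sets give
\[
\E[S'_n\psi(S'_n)]=n\int_Ap(x)\,\E[\psi(S^x+1)]\,\nu(dx).
\]
Taking $\psi\equiv1$ gives the mean. In general we obtain
\begin{equation}
\label{e:J}
\big|\E[I_n\psi(S'_n+1)-S'_n\psi(S'_n)]\big|\le aJ,\qquad J:=n\int_Ap(x)\,\E[|S^x-S'_n|]\,\nu(dx).
\end{equation}
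Deleting the points in $B_r(x)$ destroys only singletons in that ball, and creates singletons only in $B_{2r}(x)\setminus B_r(x)$. So, by the Mecke formula again,
\[
J\le n^2\int_A\int_{B_r(x)}p(x)p(y)\,\nu(dy)\nu(dx)+n^2\int_A\int_{B_{2r}(x)\setminus B_r(x)}e^{-n\nu(B_r(x)\cup B_r(y))}\,\nu(dy)\nu(dx).
\]
The first term is at most $C\Lambda e^{-c\Lambda}I_n$, as $p(y)\le e^{-c\Lambda}$. The second is $O(\eps_nI_n)$ by Lemma~\ref{l:lens} with $\rho=2$. Hence $J=O(\eps_nI_n)$.

With $\psi(k)=k$, \eqref{e:J} reads $|I_n-\Var[S'_n]|\le J$. With $\psi$ as in \eqref{e:stein} for $t=I_n$, it gives $\dtv(S'_n,Z_{I_n})\le J/I_n$.
\end{proof}

\subsection{Binomial input}

\begin{lemma}[Comparison of $S_n$ and $S'_n$]
\label{l:Sbin}
We have $\E[(S_n-S'_n)^2]=O(\eps_nI_n)$.
\end{lemma}

\begin{proof}
Let $m$ be an integer within $n^{2/3}$ of $n$. Since $n^{2/3}r^d\to0$, we have $(1-a)^{m-2}\le2e^{-na}$ for $0\le a\le2\theta_d\fmax r^d$. Therefore
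\begin{align*}
\E[S(\X_m)]&=m\int_A\big(1-\nu(B_r(x))\big)^{m-1}\nu(dx)\le CI_n,\\
\E[S(\X_m)(S(\X_m)-1)]&\le m^2\iint_{\|x-y\|>r}\big(1-\nu(B_r(x)\cup B_r(y))\big)^{m-2}\nu(dy)\nu(dx)\\
&\le C\,\E[S'_n(S'_n-1)].
\end{align*}
By Lemma~\ref{l:SPo} and \eqref{e:stand}, it follows that $\E[S(\X_m)^2]\le CI_n^2$.

Now let $l\le m$ both be within $n^{2/3}$ of $n$, and put $k:=m-l$. Then $S(\X_m)-S(\X_l)=N_1-N_2$, where $N_1$ counts the singletons of $\X_m$ among the $k$ new points, and $N_2$ counts the singletons of $\X_l$ adjacent to a new point. By exchangeability,
\[
\E[N_1^2]\le(k/m)\,\E[S(\X_m)]+(k/m)^2\,\E[S(\X_m)^2].
\]
Singletons are more than $r$ apart, so a new point is adjacent to at most $C$ singletons of $\X_l$. Given $\X_l$, the number of new points adjacent to at least one is binomial, with mean at most $Ckr^dS(\X_l)$. This bounds $\E[N_2^2]$, and since $1/m\le r^d$ we obtain
\[
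\E[(S(\X_m)-S(\X_l))^2]\le\E[N_1^2]+\E[N_2^2]\le C(kr^dI_n+k^2r^{2d}I_n^2).
\]
Apply this conditionally on $Z_n$, with $\{l,m\}=\{n,Z_n\}$, and use $\E[(Z_n-n)^2]=n$. The event $|Z_n-n|>n^{2/3}$ has probability at most $2e^{-cn^{1/3}}$, and $|S_n-S'_n|\le n+Z_n$, so this event contributes $O(1/n)$. Thus
\[
\E[(S_n-S'_n)^2]\le CI_n\big(\Lambda n^{-1/2}+\Lambda^2I_n/n\big)+O(1/n),
\]
which is $O(\eps_nI_n)$ by \eqref{e:basic}.
\end{proof}

\subsection{Evaluation of $I_n$ in the uniform case}
\label{ss:In}

\begin{proof}[Proof of Proposition~\ref{p:In}]
The hypothesis on $\gamma_n$ gives $\Lambda=O(\log n)$. If $d=2$ then $\mu_n=e^{-\gamma_n}$. If $d\ge3$, substituting \eqref{e:gamma} in \eqref{e:mu} gives
\[
\mu_n=e^{-\gamma_n}n^{2/d-1}(\log n)^{2-2/d}+\theta_{d-1}^{-1}|\partial A|\,e^{-\gamma_n/2}\Big(\frac{\log n}{\Lambda}\Big)^{1-1/d}.
\]
When $\gamma_n$ is bounded, $\Lambda/\log n\to(2-2/d)\lambda(A)/\theta_d$. The stated limits of $\mu_n$ follow, and in all cases $\liminf\mu_n>0$.

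Put $\tau:=\Lambda/\lambda(A)$. Points at distance at least $r$ from $\partial A$ contribute $ne^{-\theta_d\tau}(1+O(r))$ to $I_n$. Suppose $\partial A$ is $C^2$, and let $x\in A$ be at distance $ar$ from $\partial A$, with $0\le a<1$. Using \eqref{e:graph} at the nearest boundary point, we find
\[
\lambda(B_r(x)\cap A)=r^d\big(\theta_d/2+g(a)\big)+O(r^{d+1}),\qquad g(a):=\theta_{d-1}\int_0^a(1-b^2)^{(d-1)/2}\,db .
\]
Normal coordinates identify the set of such $x$ with $\partial A\times[0,r)$, with Jacobian $1+O(r)$. So these points contribute
\begin{equation}
\label{e:layer}
(1+O(nr^{d+1}))\,\frac{nr|\partial A|}{\lambda(A)}\,e^{-\theta_d\tau/2}\int_0^1e^{-\tau g(a)}\,da .
\end{equation}
For the square, \eqref{e:layer} holds after removing the four corner squares of side $r$. These contribute $O(\Lambda e^{-c\Lambda})=O(\eta_n\mu_n)$.

On $[0,1]$ we have $g(a)\ge ca$ and $0\le\theta_{d-1}a-g(a)\le Ca^3$. Hence
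\[
0\le e^{-\tau g(a)}-e^{-\tau\theta_{d-1}a}\le C\tau a^3e^{-c\tau a},
\]
and the integral in \eqref{e:layer} is $(\theta_{d-1}\tau)^{-1}+O(\tau^{-3})$. As $nr^{d+1}=O(\Lambda^{-2})$, the expression \eqref{e:layer} equals
\[
\theta_{d-1}^{-1}|\partial A|\,r^{1-d}e^{-\theta_d\tau/2}\big(1+O(\Lambda^{-2})\big).
\]
This proves the result for $d\ge3$. For $d=2$ the last display is $O((\mu_n/\Lambda)^{1/2})=O(\eta_n\mu_n)$.
\end{proof}

\section{First-order estimates}
\label{s:first}

\begin{proposition}[Mean of $M$ for Poisson input]
\label{p:M}
We have $\E[M(\Po_n)]=O(\eps_nI_n)$.
\end{proposition}

\begin{proof}
With $c_1$ from Lemma~\ref{l:peierls}, fix an integer $k_0\ge5$ such that $c_1k_0/2\ge\theta_d\fmax+1$. Put $\rho:=4k_0$.

Let $\cC$ be a component with $0<\diam\cC\le\rho r$, and let $x,y\in\cC$ realise its diameter. Then $\cC\subset L_{x,y}$. Every point of $\Po_n$ in $B_r(x)\cup B_r(y)$ belongs to $\cC$, so $V_{x,y}$ contains no point of $\Po_n$. The sets $L_{x,y}$ and $V_{x,y}$ are disjoint. By the Mecke formula, such components contribute at most
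\[
n^2\int_A\int_{B_{\rho r}(x)}\E\big[(2+Z_{n\nu(L_{x,y})})^3\big]\,e^{-n\nu(V_{x,y})}\,\nu(dy)\,\nu(dx).
\]
The expectation here is at most $C(1+n\|x-y\|^d)^3$, so this is $O(\eps_nI_n)$ by Lemma~\ref{l:lens}.

Any other minor component satisfies $4kr<\diam\cC\le4(k+1)r$ for some $k\ge k_0$. By Lemma~\ref{l:peierls}(ii) there is a site $v$ such that $\mathscr G_{v,k}$ occurs and $\cC\subset B_{5kr}(v)$. Let $N_{v,k}$ be the number of points of $\Po_n$ in this ball; it is Poisson with mean at most $Ck^d\Lambda$. The cubed orders of the components inside the ball sum to at most $N_{v,k}^3$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:peierls}(i), the remaining contribution is at most
\[
\sum_v\sum_{k\ge k_0}\E\big[N_{v,k}^3\one_{\mathscr G_{v,k}}\big]\le Cr^{-d}\sum_{k\ge k_0}(k^d\Lambda)^3e^{-c_1k\Lambda/2}\le Cn\Lambda^2e^{-c_1k_0\Lambda/2}.
\]
By \eqref{e:basic} and the choice of $k_0$, this is at most $C\Lambda^2e^{-\Lambda}I_n=O(\eps_nI_n)$.
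\end{proof}

By a \emph{weight} we mean a measurable function $w$ of nonempty finite sets such that $0\le w(\cC)\le\#\cC$. Put
\[
W_w(\X):=\sum_{\cC\in\cM(\X)}w(\cC),
\]
so that $0\le W_w\le M$.

\begin{lemma}[Reduction to singletons and minor components]
\label{l:reduce}
Let $\X$ be $\X_n$ or $\Po_n$. Let either $\xi=K(G(\X,r))-1$ and $w\equiv1$, or $\xi=R(G(\X,r))$ and $w(\cC)=\#\cC$. Then $\Delta:=\xi-S(\X)-W_w(\X)$ satisfies
\[
\E[\Delta^2]\le\E[M(\X)]+O(1/n).
\]
\end{lemma}

\begin{proof}
In the first case $\Delta$ is the number of major components minus one. In the second it is the total order of the major components minus the largest order of any component.

Suppose there is at most one major component and $\#\X\ge n/2$. A subset of $A$ spanning no edge has $O(r^{-d})=o(n)$ points, so a component $\cC$ of largest order is not a singleton. If $\cC$ is major then $\Delta=0$. If $\cC$ is minor then $|\Delta|\le\#\cC$. Either way, $\Delta^2\le M(\X)$.

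The complementary event has probability $O(n^{-6})$, by Lemma~\ref{l:peierls}(iii) and a Poisson tail bound. As $|\Delta|\le1+\#\X$, it contributes $O(1/n)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Asymptotics of variances}
\label{s:var}

\subsection{Variances for minor components}

\begin{lemma}[Poisson input]
\label{l:varPo}
For every weight $w$ we have $\Var[W_w(\Po_n)]\le C\,\E[M(\Po_n)]$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Partition $\R^d$ into cubes of side $r$. The restrictions of $\Po_n$ to the finitely many cubes meeting $A$ are independent. Say a component is \emph{near} a cube $Q$ if it has a vertex within distance $r$ of $Q$. Vertices of different components are more than $r$ apart, so at most $C$ components are near $Q$. Also, a component $\cC$ is near at most $C\,\#\cC$ cubes.

Let $Y_Q$ be the total weight of the minor components near $Q$, and let $Y'_Q$ be the same quantity after resampling $\Po_n\cap Q$. The components not near $Q$ are the same before and after resampling, so $W_w$ changes by $Y'_Q-Y_Q$. Since $Y_Q$ and $Y'_Q$ are nonnegative and have the same law, the Efron--Stein and Cauchy--Schwarz inequalities give
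\[
\Var[W_w(\Po_n)]\le\sum_Q\E[Y_Q^2]\le C\,\E\Big[\sum_Q\ \sum_{\cC\in\cM(\Po_n)\text{ near }Q}(\#\cC)^2\Big]\le C\,\E[M(\Po_n)].\qedhere
\]
\end{proof}

\begin{lemma}[Binomial input]
\label{l:varBi}
For every weight $w$, both $\E[M(\X_n)]$ and $\Var[W_w(\X_n)]$ are at most $C\,\E[M(\Po_n)]$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the closed half-spaces bounded by $\Pi$, and put $D_j:=\{x\in A:\dist(x,H_j)\le2\delta\}$. By \eqref{e:delta}, $\nu(D_j)\le3/4$. Write $M=M_1+M_2$ and $W_w=W_1+W_2$, where the first terms come from the minor components that meet $H_1$, and the second terms from the rest, which lie in $H_2$.

Since $r\le\delta$, a set of diameter at most $\delta$ that meets $H_j$ is a component of $G(\X,r)$ exactly when it is a component of $G(\X\cap D_j,r)$. So $M_j(\X)$ and $W_j(\X)$ depend only on $\X\cap D_j$. Lemma~\ref{l:dens} gives $\E[M_j(\X_n)]\le C\,\E[M_j(\Po_n)]$, and also
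\[
\Var[W_j(\X_n)]\le\E\big[(W_j(\X_n)-\E[W_j(\Po_n)])^2\big]\le C\,\Var[W_j(\Po_n)].
\]
Each $W_j$ is itself the sum of a weight over the minor components, so Lemma~\ref{l:varPo} applies to it. Finally, $\Var[W_1+W_2]\le2\Var[W_1]+2\Var[W_2]$.
\end{proof}

\subsection{Proof of the limit theorems}

\begin{proof}[Proof of Proposition~\ref{p:key}]
With $\X$, $w$ and $\Delta$ as in Lemma~\ref{l:reduce},
\[
\xi_n-S'_n=(S(\X)-S'_n)+W_w(\X)+\Delta .
\]
By Proposition~\ref{p:M} and Lemmas~\ref{l:varPo} and \ref{l:varBi}, each of $\E[M(\X)]$, $\E[W_w(\X)]$ and $\Var[W_w(\X)]$ is $O(\eps_nI_n)$. The first and third terms on the right have second moment $O(\eps_nI_n)$, by Lemmas~\ref{l:Sbin} and \ref{l:reduce}. They are integer-valued, so their first absolute moments obey the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Put $Y:=\xi_n-S'_n$. We use Lemma~\ref{l:SPo} for $S'_n$ and Proposition~\ref{p:key} for $Y$.

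(a) The bounds \eqref{e:mean} and \eqref{e:var} follow from
\begin{gather*}
|\E[\xi_n]-I_n|\le\E[|Y|],\qquad \E[|\xi_n-I_n|]\le\E[|Y|]+\Var[S'_n]^{1/2},\\
\big|\Var[\xi_n]^{1/2}-\Var[S'_n]^{1/2}\big|\le\Var[Y]^{1/2}.
\end{gather*}
The normal density is bounded by $1$. So for any $a>0$, the left side of \eqref{e:clt} is at most
\[
\dk\big(I_n^{-1/2}(S'_n-I_n),N(0,1)\big)+a+\PP\big[|Y-\E[Y]|>aI_n^{1/2}\big].
\]
The first term is $O(\eps_n+I_n^{-1/2})$ by Lemma~\ref{l:SPo} and the Berry--Esseen bound. The last is $O(\eps_n/a^2)$ by Chebyshev's inequality. Take $a=\eps_n^{1/3}$.

(b) Since $ne^{-\theta_d\fmax\Lambda}\le I_n=O(1)$, we have $\Lambda\ge c\log n$, and \eqref{e:stand} holds. As $Y$ is integer-valued,
\[
\dtv(\xi_n,Z_{I_n})\le\E[|Y|]+\dtv(S'_n,Z_{I_n})=O(\eps_n)=O((\log n)^{1-d}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In both parts $\Lambda\to\infty$ and $\limsup\gamma_n<\infty$, so Proposition~\ref{p:In} gives $I_n/\mu_n\to1$. It also gives $\mu_n\to\infty$ in part (a) and $\mu_n\to t$ in part (b). Now apply the corresponding part of Theorem~\ref{t:general}.
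\end{proof}

\appendix

\section{Index of notation}

Section~\ref{s:intro}: $G(\X,r)$, $K_n$, $K'_n$, $R_n$, $R'_n$, $\lambda$, $\theta_d$, $\gamma_n$, $\mu_n$, $c_{d,A}$, $Z_t$.

\noindent Section~\ref{s:results}: $\nu$, $f$, $\fmax$, $\X_n$, $\Po_n$, $B_s(x)$, $\Lambda_n$, $\eps_n$, $I_n$, $\eta_n$, $S(\cdot)$, $S_n$, $S'_n$, minor and major components, $\cM(\cdot)$, $M(\cdot)$.

\noindent Section~\ref{s:prelim}: $r$, $\Lambda$, $s_0$, $L_{x,y}$, $V_{x,y}$, $\Pi$, $\delta$, sites, $\mathscr G_{v,k}$, $c_1$.

\noindent Section~\ref{s:first}: weights, $W_w(\cdot)$, $\Delta$.

\end{document}
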